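# A short proof of the Dargaj–Simonsen characterization of repeated games with uncomputable best responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dargaj and Simonsen characterized the two-player repeated games with limit-of-means payoff in which a computable strategy with no computable best response can be part of a Nash or subgame-perfect equilibrium. We give a short, self-contained proof. One player is required to follow a partial computable script, and the other punishes each departure when she discovers it. This single construction covers the subgame-perfect, Nash and non-equilibrium cases. It invokes neither a folk theorem nor recursively inseparable sets, and it allows real payoffs.

## 1. Introduction

### Setting

Player 1 (he) and player 2 (she) have finite nonempty action sets $A_1,A_2$ and stage payoffs $u_1,u_2:A\to\mathbb R$, where $A=A_1\times A_2$. A *strategy* for player $i$ maps finite histories of action pairs to $A_i$. It is *computable* if a Turing machine computes this map. A *play* $(x_t,y_t)_{t\ge1}$ gives player $i$ the payoff
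$$U_i=\liminf_{T\to\infty}\frac1T\sum_{t=1}^T u_i(x_t,y_t).$$
Changing a play on a set of stages of density zero does not change its payoffs.

A *best response* maximizes a player's payoff among all strategies, computable or not. A *Nash equilibrium* is a pair of mutual best responses. It is *subgame-perfect* if the two strategies remain mutual best responses after every finite history. The minmax values are
$$m_1=\min_y\max_x u_1(x,y),\qquad m_2=\min_x\max_y u_2(x,y).$$

### The theorems

The main theorem of Dargaj and Simonsen [2, §5] is the following.

**Theorem 1.** *The following are equivalent.*

- **(a)** *There is a Nash equilibrium $(s_1,s_2)$ in which $s_2$ is computable and has no computable best response.*
- **(b)** *There is a subgame-perfect equilibrium $(s_1,s_2)$ in which $s_2$ is computable and has no computable best response.*
- **(c)** *$|A_1|\ge2$, and some Nash equilibrium of the repeated game has $U_1>m_1$.*

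Its companion [2, §3] drops the equilibrium requirement.

**Theorem 2.** *The following are equivalent.*

- **(a)** *$|A_1|\ge2$ and $\max u_1>m_1$.*
- **(b)** *Some strategy of player 2 has no best response.*
- **(c)** *Some computable strategy of player 2 has no best response.*
- **(d)** *Some computable strategy of player 2 has a best response, but no computable one.*

The arXiv statement of Theorem 2 omits the condition $|A_1|\ge2$, but it is needed. In a game with one row, whose two entries pay player 1 the amounts 0 and 1, we have $\max u_1>m_1$. Yet his only strategy is a computable best response to everything.

### Previous work

Knoblauch [4] found a computable strategy for the Prisoner's Dilemma that has a best response but no computable one. Fortnow and Whang [3] gave a polynomial-time strategy that also rules out nearly optimal computable responses. Nachbar and Zame [5] obtained subgame-perfect examples for a class of discounted games, using recursively inseparable sets.

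The only earlier proof of Theorems 1 and 2 that I know is that of [2], which assumes rational payoffs. My comparisons refer to its arXiv version; I have not seen the full text of the journal version.

That proof rests on computable versions of the Nash and subgame-perfect folk theorems, and on a recursively inseparable pair of sets. It makes three constructions, one each for plain best responses, Nash equilibria and subgame-perfect equilibria. The last two insert test stages into a folk-theorem equilibrium, rewrite the history to hide the tests from that equilibrium, and add a second punishment scheme for failed tests.

### What is new

The contribution is the proof. The Proposition in Section 2 replaces both folk theorems, the inseparability argument and all three constructions. Three changes make this possible.

1. **There is only one kind of offence for player 1.** The intended path and the tests are merged into one partial computable function. So there is no inner equilibrium, no rewriting of histories, and no second punishment scheme.
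2. **The strategies are defined one after the other.** Player 2 punishes every departure from the script, even one made in order to punish her. Player 1 checks only that she follows this rule. Subgame perfection then comes from a one-way implication: if she stops deviating, he stops punishing, and then so does she.
3. **We diagonalize directly against the play.** A computable sequence has infinitely many programs, so it departs from the script infinitely often.

I keep from [2] the use of sparse tests, of punishment on delayed detection, and of punishments that last from stage $r$ to stage $r^2$. Finite minmax punishments go back to Aumann and Shapley [1]. The diagonal function is the classical one; see [6].

As by-products, the theorems extend to real payoffs, and condition (c) of Theorem 1 gets an explicit test that takes linearly many arithmetic operations.

### Conventions

Adding a constant to $u_i$ changes no best response, so **we assume $m_1=m_2=0$.** Fix minmax actions $d_1\in A_1$ and $d_2\in A_2$, so that
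$$\max_x u_1(x,d_2)=0,\qquad \max_y u_2(d_1,y)=0.$$

From computability theory we need only a universal machine. List all programs effectively, each infinitely often, and let $\varphi_n$ be the partial function computed by the $n$th entry. Then $(n,t)\mapsto\varphi_n(t)$ is partial computable.

## 2. The construction

**Proposition.** *Suppose $|A_1|\ge2$, and let $(p_t,q_t)_{t\ge1}$ be a periodic play with payoffs $v=(v_1,v_2)$. There are strategies $s_1,s_2$, with $s_2$ computable, such that after every history:*

1. *the pair $(s_1,s_2)$ yields $v$;*
2. *against $s_1$, every strategy of player 2 earns either $v_2$ or at most $0$;*
3. *against $s_2$, every strategy of player 1 earns either $v_1$ or at most $0$;*
4. *against $s_2$, every computable strategy of player 1 earns at most $0$.*

**Proof.** *Punishments.* For a set $R$ of stages, put
$$R^*=\{t:\ r<t\le r^2\text{ for some }r\in R\}.$$
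If $R$ is finite, so is $R^*$. For infinite sets we have the following.

> **(P)** If $R$ is infinite and the opponent $j$ of player $i$ plays $d_j$ at all but finitely many stages of $R^*$, then $U_i\le0$.

Indeed, for large $r\in R$, only the first $r$ of the first $r^2$ stages can pay player $i$ a positive amount. The mean payoff at stage $r^2$ is therefore at most $\max|u_i|/r$.

*The script.* Write $A_1=\{0,\dots,k-1\}$, where $k\ge2$, and define
$$
\psi(t)=\begin{cases}
(\varphi_n(t)+1)\bmod k&\text{if }t=n^2,\\
p_t&\text{if $t$ is not a square.}
\end{cases}
$$
Here $\psi(n^2)$ is undefined when $\varphi_n(n^2)$ is. The function $\psi$ is partial computable. Fix a program for it, and let $\tau(t)$ be its running time on input $t$.

In a play $(x_t,y_t)$, call stage $t$ a *mistake* if $\psi(t)$ is defined and $x_t\ne\psi(t)$. The set of times at which mistakes are discovered is
$$E=\{t+\tau(t):\ t\text{ is a mistake}\}.$$
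It is finite exactly when there are finitely many mistakes.

*The strategies.* First define

> $s_2$: at stage $t$, play $d_2$ if $t\in E^*$, and $q_t$ otherwise.

Whether $t\in E^*$ depends only on the elements of $E$ below $t$. These can be found from $x_1,\dots,x_{t-1}$ by running the program for $t$ steps on each input below $t$. So $s_2$ is a well-defined computable strategy.

Let $F$ be the set of stages at which player 2's action differs from what $s_2$ prescribes after the actual history. Define

> $s_1$: at stage $t$, play $d_1$ if $t\in F^*$. Otherwise play $\psi(t)$ if it is defined, and $0$ if it is not.

Whether $t\in F^*$ depends only on earlier stages, so $s_1$ is also a strategy.

*Verification.* If $E$ and $F$ are both finite, then $(x_t,y_t)=(p_t,q_t)$ for every large non-square $t$. The squares have density zero, so the payoffs are then $v$. Now fix any history.

Suppose player 1 follows $s_1$ after it. If $F$ is infinite, then $U_2\le0$ by (P). If $F$ is finite, then so is $F^*$, so he makes only finitely many mistakes. Then $E$ is finite too, and the payoffs are $v$. This proves 2. It also proves 1, because $F$ is finite when player 2 follows $s_2$ after the history.

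Suppose player 2 follows $s_2$ after the history, so that $F$ is finite. If $E$ is finite, the payoffs are $v$. If $E$ is infinite, then $U_1\le0$ by (P). This proves 3.

If in addition player 1 follows a computable strategy, then the whole play is computable, since it consists of a fixed finite history continued by two programs. Hence $t\mapsto x_t$ equals $\varphi_n$ for infinitely many $n$. For each such $n$,
$$\psi(n^2)=(x_{n^2}+1)\bmod k\ne x_{n^2},$$
so $n^2$ is a mistake. Thus $E$ is infinite and $U_1\le0$. This proves 4. ∎

## 3. Proof of Theorem 1

The *myopic reply* to a strategy evaluates that strategy on the current history and plays a stage-game best reply to the resulting action, taken from a fixed finite table. It earns at least $0$ at every stage. It is computable whenever the opposing strategy is.

**(b) ⇒ (a).** Every subgame-perfect equilibrium is a Nash equilibrium.

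**(a) ⇒ (c).** The best response $s_1$ is not computable, so $|A_1|\ge2$. The myopic reply to $s_2$ is computable, so it earns strictly less than $s_1$. Hence $U_1(s_1,s_2)>0$.

**(c) ⇒ (b).** It suffices to find a periodic play with $v_1>0$ and $v_2\ge0$. Parts 1–3 of the Proposition then show that $(s_1,s_2)$ is subgame-perfect, and part 4 shows that no best response to $s_2$ is computable.

The equilibrium in (c) has $U_1>0$. It also has $U_2\ge0$, since player 2 could reply myopically. Let $\lambda$ be a limit point, as $T\to\infty$, of the empirical distributions on $A$ of its first $T$ action pairs. Extending $u_i$ linearly to distributions, we have $u_i(\lambda)\ge U_i$, so
$$u_1(\lambda)>0,\qquad u_2(\lambda)\ge0.\tag{1}$$

If $u_2\le0$ on all of $A$, then $u_2=0$ on the support of $\lambda$. Some action pair in the support has $u_1>0$. Repeat that pair forever.

Otherwise, mix $\lambda$ with a small weight on an action pair where $u_2>0$. Both inequalities in (1) are now strict, so they also hold for a nearby distribution with rational weights. Such a distribution is the frequency vector of a periodic play. ∎

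## 4. Proof of Theorem 2

If (a) fails, the myopic reply is always a best response for player 1: either it is his only strategy, or it earns at least $0\ge\max u_1$. So (b), (c) and (d) fail.

Suppose (a) holds, and choose $(c_1,c_2)$ with $u_1(c_1,c_2)=M:=\max u_1>0$. Parts 1, 3 and 4 of the Proposition, applied to the constant play $(c_1,c_2)$, give (d).

For (c), and hence (b), we use essentially the strategy of [2, §3.1]. Player 2 plays $d_2$ until player 1 first plays $c_1$. If that happens at stage $n$, she afterwards plays $d_2$ at multiples of $n$ and $c_2$ at all other stages.

If player 1 never plays $c_1$, he earns at most $0$. If he first plays it at stage $n$, he earns at most $(1-1/n)M$, with equality if he replies myopically afterwards. Since $|A_1|\ge2$, he can choose any $n$. So the supremum of his payoffs is $M$, and it is not attained. ∎

## 5. Deciding the conditions

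This section is not needed for the theorems. Condition (a) of Theorem 2 can be read off the payoff matrix. For condition (c) of Theorem 1, [2] gives an $O(|A|\log|A|)$ algorithm that computes a convex hull and intersects polygons. The following test takes $O(|A|)$ arithmetic operations and comparisons, including those needed to normalize to $m_1=m_2=0$.

**Corollary.** *The conditions of Theorem 1 hold if and only if $|A_1|\ge2$, the set $P=\{a\in A:u_1(a)>0\}$ is nonempty, and*
$$\alpha=\max_{a\in P}\frac{u_2(a)}{u_1(a)}$$
*satisfies either $\alpha\ge0$ or $u_2(b)>\alpha u_1(b)$ for some $b\in A$.*

**Proof.** Section 3 shows that the conditions hold exactly when $|A_1|\ge2$ and some distribution $\lambda$ satisfies (1). This requires $P\ne\emptyset$. Let $a\in P$ attain $\alpha$. If $\alpha\ge0$, the point mass at $a$ satisfies (1). So assume $\alpha<0$.

If there is no $b$ as stated, then $u_2(\lambda)\le\alpha u_1(\lambda)$ for every $\lambda$, which rules out (1).

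If there is such a $b$, then $b\notin P$ by maximality of $\alpha$, so $u_2(b)>0>u_2(a)$. Some mixture $\lambda$ of $a$ and $b$, with both weights positive, therefore has $0=u_2(\lambda)>\alpha u_1(\lambda)$. Thus $u_1(\lambda)>0$, and (1) holds. ∎
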